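\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tolaw}{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Limit theorems for components of hyperbolic random graphs\\ in the critical region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

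\begin{abstract}
Let $G_n$ be the hyperbolic random graph with density parameter $\nu$ and with $\alpha=1$, the critical value for the existence of a giant component. We determine the fluctuations of the giant component for every $\nu>\sqrt2\,\pi$ and find a phase transition at exactly $\nu=2\pi$. For $\nu\geq2\pi$ they are Gaussian of order $\sqrt{n\ln n}$. For $\nu<2\pi$ they are stable and skewed to the left, with an index $\rho(\nu)$ that runs through all of $(1,2)$. The second largest component has order $n^{1/\rho}$ and a Fr\'echet limit. We also answer a question of Fountoulakis and Yukich: for every $\nu>0$, the standardized number of isolated vertices is asymptotically normal, but with variance $1/2$.
\end{abstract}

\section{Introduction}

The hyperbolic random graph $G_n$ of Krioukov et al.\ \cite{KPKVB} is defined as follows. Fix $\alpha>1/2$ and $\nu>0$. In a hyperbolic disc of radius
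\[
R=2\ln(n/\nu),
\]
place independent points with uniform angle and with radial density proportional to $\sinh(\alpha r)$, and join two points if their distance is at most $R$. The number of points is $n$ in the \emph{binomial model}, and Poisson with mean $n$ in the \emph{Poisson model}. We use the latter unless stated otherwise. The graph is sparse and clustered, and its degrees follow a power law with exponent $2\alpha+1$, which has made it a standard model of complex networks.

Let $\cC_1$ and $\cC_2$ be the two largest components of $G_n$, and let $S_n^{\rm iso}$ be the number of isolated vertices. Their behavior depends on $\alpha$.
\begin{itemize}
\item For $\alpha>1$, all components are sublinear \cite{BFM}, and $S_n^{\rm iso}$ obeys the usual central limit theorem \cite{FY}.
\item For $\alpha<1$, $|\cC_1|/n$ has a positive limit \cite{FM} and $|\cC_2|$ has order $(\ln n)^{1/(1-\alpha)}$ \cite{KM}. The usual central limit theorem for $S_n^{\rm iso}$ fails \cite{FY}.
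\item For $\alpha=1$, the points are uniform in the disc. By \cite{FM}, $|\cC_1|/n$ converges in probability to a constant $\theta=\theta(\nu)$, which vanishes below a critical value of $\nu$ and is positive above it. Moreover, $|\cC_2|$ is at least a positive power of $n$ \cite{KM}, and $\Var S_n^{\rm iso}$ has order $n\ln n$ \cite{FY}.
\end{itemize}
Related results are the stable limits for subgraph counts in \cite{HOT}, the large deviations of the giant in \cite{JKM}, and the Gaussian limits for the giant of other models, with degrees of finite variance, in \cite{CT,Clancy}. In the critical region $\alpha=1$, these works leave two problems open:

\smallskip
I. the limit law of $S_n^{\rm iso}$; \qquad II. the fluctuations of $|\cC_1|$ and the order of $|\cC_2|$.
\smallskip

\noindent
Problem I is posed in \cite[Section 1.2, Remark (ii)]{FY}. To our knowledge, Problem II has not been solved for any $\nu$. We solve the first for all $\nu$ and the second for all $\nu>\sqrt2\,\pi$. From now on
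\[
\alpha=1,\qquad \beta:=\nu/\pi,
\]
and $G$ denotes a standard normal random variable.

\medskip
{\noindent\bf Problem I. Isolated vertices.}

\begin{theorem}\label{thm1}
Let $\nu>0$ and $\kappa_0=4\beta\int_1^\infty w^{-2}e^{-4\beta w}dw$. As $n\to\infty$,
\[
\Var S_n^{\rm iso}\sim2\kappa_0^2\,n\ln n\qquad\text{and}\qquad
\frac{S_n^{\rm iso}-\E S_n^{\rm iso}}{\sqrt{n\ln n}}\tolaw\kappa_0G .
\]
In particular, $(S_n^{\rm iso}-\E S_n^{\rm iso})/\sqrt{\Var S_n^{\rm iso}}\tolaw G/\sqrt2$.
\end{theorem}

{\noindent\bf Problem II. The two largest components.}\\
The answer involves an exponent defined by a product of random matrices. Let $\xi_j,\zeta_j$, $j\geq1$, be independent, with densities $\beta e^{-\beta x}$ and $\beta^2xe^{-\beta x}$ on $(0,\infty)$ respectively. Define a Markov chain $\sigma_j=(a_j,b_j)$ by
\begin{equation}\label{chain}
b_j=b_{j-1}+\xi_ja_{j-1},\qquad a_j=a_{j-1}+\zeta_jb_j .
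\end{equation}
Put $|\sigma_j|=a_j\vee b_j$ and, starting from $(1,1)$, $k(r)=\lim_j(\E|\sigma_j|^r)^{1/j}$. For $\nu>\sqrt2\,\pi$ there is a unique $s>0$ with
\begin{equation}\label{sdef}
m\,k(s)=1,\quad\text{where } m:=2/\beta^2<1,\qquad\text{and we set}\quad\rho:=1+s .
\end{equation}
By Lemma~\ref{lemk}, $\rho$ is continuous and strictly increasing in $\nu$, tends to $1$ as $\nu\downarrow\sqrt2\,\pi$, and equals $2$ at $\nu=2\pi$.

\begin{theorem}\label{thm2}
Let $\nu>\sqrt2\,\pi$. Then $\theta>0$, and there is $\lambda=\lambda(\nu)\in(0,\infty)$ such that, with $A_n=\theta(\lambda n)^{1/\rho}$,
\[
\lim_{n\to\infty}\P(|\cC_2|\leq xA_n)=\exp(-x^{-\rho}),\qquad x>0 .
\]
\end{theorem}

For $1<\rho<2$, let $Z_\rho$ be the centered stable random variable with
\[
\ln\E e^{iuZ_\rho}=\int_0^\infty(e^{iux}-1-iux)\,\rho x^{-\rho-1}dx .
\]

\begin{theorem}\label{thm3}
Let $\sqrt2\,\pi<\nu<2\pi$. In both the Poisson and the binomial model,
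\[
\frac{|\cC_1|-\theta n}{\theta(\lambda n)^{1/\rho}}\tolaw-Z_\rho .
\]
\end{theorem}

\begin{theorem}\label{thm4}
Let $\nu\geq2\pi$, and let $\kappa\in(0,\infty)$ be the constant in \eqref{kappa}. In both the Poisson and the binomial model,
\[
\frac{|\cC_1|-\theta n}{\sqrt{n\ln n}}\tolaw\gamma G,\qquad
\gamma^2=\begin{cases}\kappa^2&\text{if }\nu>2\pi,\\ \kappa^2+\lambda\theta^2&\text{if }\nu=2\pi.\end{cases}
\]
\end{theorem}

\begin{remark}
Two effects compete. A vertex of large degree attaches many small components to the giant, which produces fluctuations of order $\sqrt{n\ln n}$. A long arc of the boundary may be cut off from the giant, which produces fluctuations of order $n^{1/\rho}$. At $\nu=2\pi$ both contribute. We prove nothing about $\cC_1$ and $\cC_2$ for $\nu\leq\sqrt2\,\pi$, where \eqref{sdef} has no positive root, and we have no closed form for $\theta$, $\lambda$ or $\kappa$.
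\end{remark}

\begin{remark}
Our starting point is the method of Xiong, Xu and Yu \cite{XXY} for functionals of linear processes in critical regions, which builds on Surgailis \cite{Sur}. They replace a nonlinear functional by the sum of its mean responses to single innovations, with an error of linear variance, and then linearize the response. At their critical point they add up the variance over logarithmically many scales. Here vertices play the role of innovations. Proposition~\ref{prophub} corresponds to \cite[Proposition 2.2]{XXY}, and the summation over scales reappears in Section~\ref{S:thm4}.

The analysis of large finite components needs other tools. The line model and Lemma~\ref{lemgeo}(i),(ii) come from \cite{FM}. Intervals that no edge leaves, and continuously varying exponents, are familiar from $1/|x-y|^2$ percolation \cite{AN,IN}. Our linear coordinates are the classical ones for horocycles \cite{Pen}, and we follow a convex hull vertex by vertex as in \cite{Gro}. The tail analysis uses ideas of Kesten \cite{Kes} and Goldie \cite{Gol}. A factor $1/2$ like that in Theorem~\ref{thm1} is known for billiards with cusps \cite{BCD}.
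\end{remark}

{\noindent\bf Organization.}
Section~\ref{S:app} approximates $G_n$ by a graph on the line, and component counts by sums of independent terms. Theorems~\ref{thm1}--\ref{thm4} are then proved in Sections~\ref{S:thm1}--\ref{S:thm4}. The constants $c$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $\nu$ and on parameters that have been fixed. We write ``whp'' for ``with probability tending to one'', and we use the Mecke formula \cite[Theorems 4.1 and 4.4]{LP} freely.

\section{Approximations of $G_n$ and of component counts}\label{S:app}

{\noindent\bf The line model.}\\
Let $\cP$ be a Poisson process on $\R\times[1,\infty)$ with intensity $\Lambda(dx\,dw)=2w^{-3}dx\,dw$. A point $v=(x_v,w_v)$ has \emph{position} $x_v$ and \emph{weight} $w_v$, and points are ordered by position. Let $\Gamma$ be the graph on $\cP$ in which
\[
v\sim v'\iff|x_v-x_{v'}|\leq\beta w_vw_{v'} .
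\]
For an interval $I$, let $\Gamma[I]$ be the subgraph induced by the vertices with position in $I$, and let $N(I)$ be their number. Put $N_n=N([0,n))$. In the line model $n$ may be real.

A point of weight $w$ has a Poisson number of neighbors, with mean $4\beta w$. Integrating $(\beta w/x)^2$ gives, for any interval $I$,
\begin{equation}\label{far}
\Lambda\{z:\operatorname{dist}(x_z,I)\geq D,\ z\sim v\text{ for some }v\in I\times[1,w]\}\leq2\beta^2w^2/D .
\end{equation}
In the same way, for a point of weight at least $w$ and for $D\geq\beta w$,
\begin{equation}\label{reach}
\P(\text{it has no neighbor on a given side at a distance in }[D,2D])\leq e^{-\beta^2w^2/(2D)} .
\end{equation}

The \emph{top} of a finite component $C$ is its heaviest vertex $(x(C),w(C))$. Its \emph{span} is the smallest interval containing its positions, and $\ell(C)$ is the length of the span. For a translation invariant function $f$ put
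\[
\mu[f]=\E\sum_{C:\,x(C)\in[0,1)}f(C),
\]
where the sum is over finite components of $\Gamma$. We regard $\mu$ as a measure.

\begin{lemma}\label{lemgeo}
The following hold on any locally finite set of points with distinct positions and weights.

{\rm(i)} If $v<z<v'$, $v\sim v'$ and $w_z\geq w_v\wedge w_{v'}$, then $z\sim v$ or $z\sim v'$.

{\rm(ii)} If $v<z<v'<z'$, $v\sim v'$ and $z\sim z'$, then $z\sim v$ or $v'\sim z'$.

{\rm(iii)} If $C$ is a finite component, then its top is the heaviest vertex in its span, and no edge has exactly one end in the span.
\end{lemma}

\begin{proof}
Adjacency is preserved when one end becomes closer and heavier. This gives (i), and it gives (ii) on comparing $w_z$ with $w_{v'}$. A vertex in the span that is not in $C$ lies between the ends of an edge of $C$, so (iii) follows.
\end{proof}

Map the point of the disc with polar coordinates $(r,\vartheta)$ to $x=n\vartheta/2\pi$, $w=\sinh(R/2)/\sinh(r/2)$. The vertex set of $G_n$ becomes exactly the part of $\cP$ with positions in $[0,n)$. We always use this coupling. Let $|\cdot|_n$ be the distance on the circle $\R/n\mathbb Z$.

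\begin{lemma}\label{lemdisc}
Two vertices are adjacent in $G_n$ if and only if $|x-x'|_n\leq t_n(w,w')$, where for large $n$
\[
t_n(w,w')\asymp(ww')\wedge n,\qquad|t_n(w,w')-\beta ww'|\lesssim(ww')^3/n^2 .
\]
\end{lemma}

\begin{proof}
Let $S=\sinh(R/2)$, so that $2S=(n/\nu)(1+O(n^{-2}))$. By the hyperbolic law of cosines, adjacency means
\[
\sin^2\frac{\pi|x-x'|_n}{n}\leq\frac{S^2-\sinh^2((r-r')/2)}{\sinh r\,\sinh r'} .
\]
Here $\sinh r=2(S/w)^2(1+w^2/S^2)^{1/2}$ and $\sinh(|r-r'|/2)\leq w\vee w'$. For $ww'\leq cn$ the right side is thus $(\nu ww'/n)^2(1+O((ww'/n)^2))$, which proves the claims in that range. A ball of radius $R$ around a vertex is convex and contains the origin, so $t_n$ is nondecreasing in both weights. Together with $t_n\leq n/2$, this covers $ww'>cn$.
\end{proof}

{\noindent\bf The response to a single vertex.}\\
A new vertex of large weight $w$ is adjacent to a component $C$ roughly when it lands within $\beta w\,w(C)$ of $x(C)$. Its mean effect on a component count is therefore linear in $w$. This leads to the sums
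\[
T_n=\sum_{v:\,x_v\in[0,n)}w_v1_{\{w_v\leq n\}},\qquad T_n'=\sum_{v:\,x_v\in[0,n)}w_v1_{\{w_v\leq\sqrt n\}} .
\]
They satisfy $\Var T_n=2n\ln n$, $\Var T_n'=n\ln n$ and $\E(T_n-T_n')\leq2\sqrt n$. The compound Poisson variable $T_n'$ has jumps at most $\sqrt n$, and $\Cov(T_n',N_n)\leq2n$. Hence, with $G'$ an independent copy of $G$,
\begin{equation}\label{Tclt}
\Big(\frac{T_n-\E T_n}{\sqrt{n\ln n}},\frac{N_n-n}{\sqrt n}\Big)\tolaw(G,G') .
\end{equation}

\begin{proposition}\label{prophub}
Let $\nu>0$ and $r\geq0$. Let $K$ be translation invariant with $0\leq K(C)\leq|C|1_{\{\ell(C)\leq r\}}$. Put $S_n=\sum_{C:\,x(C)\in[0,n)}K(C)$ and $\kappa_K=2\beta\mu[K(C)w(C)]$. Then
\[
\Var(S_n+\kappa_KT_n)=O(n).
\]
\end{proposition}

\begin{proof}
A point of weight $w$ has no neighbor beyond distance $r$ with probability at most $e^{2r-4\beta w}$. So $|C|$ and $w(C)$ have all moments under $\mu$ on $\{\ell\leq r\}$. Let $\cN(C)$ be the set of points of $\R\times[1,\infty)$ adjacent to $C$.

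\smallskip\noindent{\bf Step 1} We compute $\Var S_n$. Consider $C,C'$ with top weights $w,w'$ and with tops at distance $D$. Call the pair close if $D<D_0:=c_rww'$, where $c_r$ is a large constant. Close pairs, including the diagonal, contribute $O(n)$ to $(\E S_n)^2$. They also contribute $O(n)$ to $\E S_n^2$. Indeed, if $w\geq w'$ then $C$ and $C'$ lie within $O(w^2)$ of $x(C)$, and the Cauchy--Schwarz inequality gives the bound $O(n)\int_1^\infty w^4e^{-2\beta w}dw$.

For the other pairs, $C$ and $C'$ are not adjacent. By the Mecke formula, their joint intensity is the product of their intensities times $e^J$, where $J=\Lambda(\cN(C)\cap\cN(C'))$. Put the tops at $0$ and $D$. A point at position $x$ belongs to both neighborhoods when its weight exceeds a threshold, which differs by at most $r/\beta$ from
\[
\frac1\beta\max\Big(\frac{|x|}{w},\frac{|x-D|}{w'}\Big)\geq\frac{D}{\beta(w+w')} .
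\]
The substitution $t=1-D/x$ gives
\[
\beta^2\int_\R\min\Big(\frac{w^2}{x^2},\frac{w'^2}{(x-D)^2}\Big)dx=\frac{\beta^2}{D}\int_\R\min\Big(w^2,\frac{w'^2}{t^2}\Big)dt=\frac{4\beta^2ww'}{D}.
\]
Hence $e^J-1=4\beta^2ww'/D+O((ww'/D)^2)$. The integral of $D^{-1}1_{\{D\geq D_0\}}$ over $[0,n)^2$ is $2n\ln n+O(n\ln D_0)$. Therefore $\Var S_n=2\kappa_K^2n\ln n+O(n)$.

\smallskip\noindent{\bf Step 2} By the Mecke formula,
\[
\Cov(S_n,T_n)=\int_{[0,n)\times[1,n]}w_z\,\E[S_n(\cP\cup\{z\})-S_n(\cP)]\,\Lambda(dz).
\]
Adding $z$ creates the component of $z$. This contributes at most $n\mu[K(C)|C|w(C)]=O(n)$. It also destroys every $C$ adjacent to $z$. The positions at which $z$ is adjacent to $C$ include the interval of radius $y=\beta w_zw(C)$ around $x(C)$, and lie within $r$ of that interval. So the pairs $(x_z,x(C))\in[0,n)^2$ with $z$ adjacent to $C$ have measure $2ny+O(n+y^2)$. Integrating against $2w_z^{-2}dw_z$ on $[1,n]$ and against $K\,d\mu$ gives $\Cov(S_n,T_n)=-2\kappa_Kn\ln n+O(n)$.

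Since $\Var T_n=2n\ln n$, the terms of order $n\ln n$ in $\Var(S_n+\kappa_KT_n)$ cancel.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S:thm1}

Take $K(C)=1_{\{|C|=1\}}$. Then $S_n$ counts the isolated vertices of $\Gamma$ in $[0,n)$, and $\kappa_K=\kappa_0$.

\begin{lemma}\label{lemiso}
$\E(S_n^{\rm iso}-S_n)^2=O(n)$.
\end{lemma}

\begin{proof}
Consider a point of weight $w$ whose position is at distance $d$ from $\{0,n\}$. Let $\cN,\cN'$ be its neighborhoods for $\Gamma$ and for $G_n$. Both have measure at least $c(w\wedge n)$. For $w\leq n$, \eqref{far} and Lemma~\ref{lemdisc} give
\[
\Lambda(\cN\triangle\cN')\lesssim\frac{w^2}{d}+\int_1^\infty\Big(n\wedge\frac{(wu)^3}{n^2}\Big)\frac{du}{u^3}\lesssim\frac{w^2}{d}.
\]
So the point is isolated in exactly one of the two graphs with probability $O(w^2e^{-cw}/d)$ if $w\leq n$, and $O(e^{-cn})$ otherwise.

Cut $[0,n)$ into intervals of a length of order one, so short that the vertices in each form a clique in both graphs. An interval at distance $d$ from $\{0,n\}$ contributes at most $1$ in absolute value to $S_n^{\rm iso}-S_n$, and its contribution is nonzero with probability $O(1/(1+d))$. The $L^2$ norms of these contributions add up to $O(\sqrt n)$.
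\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}}: By Proposition~\ref{prophub} and Lemma~\ref{lemiso}, $\Var(S_n^{\rm iso}+\kappa_0T_n)=O(n)$. The claims follow from $\Var T_n=2n\ln n$ and \eqref{Tclt}. \qed

\section{Proof of Theorem \ref{thm2}}\label{S:thm2}

From now on $\nu>\sqrt2\,\pi$. We first find the tail of $\ell(C)$, then that of $|C|$, and finally return to $G_n$. Let $\Pi$ be the transition operator of the chain \eqref{chain}. Note that
\begin{equation}\label{growth}
|\sigma_{j-1}|\leq|\sigma_j|\leq(1+\xi_j)(1+\zeta_j)|\sigma_{j-1}| .
\end{equation}

\begin{lemma}\label{lemk}
For $r>0$ there is an $r$-homogeneous function $\phi_r(\sigma)\asymp|\sigma|^r$ on $[0,\infty)^2$ with $\Pi\phi_r=k(r)\phi_r$ and $\phi_r(1,1)=1$. The function $k$ increases continuously and strictly from $1$ to $\infty$. The root $s$ of \eqref{sdef} is continuous and strictly increasing in $\nu$, tends to $0$ as $\nu\downarrow\sqrt2\,\pi$, and equals $1$ at $\nu=2\pi$.
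\end{lemma}

\begin{proof}
Let $p_j=\E_{(1,1)}|\sigma_j|^r$. As $\sigma_j$ is linear in $\sigma_0$ with nonnegative coefficients, $\E_\sigma|\sigma_j|^r\leq|\sigma|^rp_j$. If $\xi_1,\zeta_1\geq1$, both coordinates of $\sigma_1$ are at least $|\sigma_0|$, so $\E_\sigma|\sigma_j|^r\gtrsim|\sigma|^rp_{j-1}\gtrsim|\sigma|^rp_j$. Thus $p_{i+j}\asymp p_ip_j$, and Fekete's lemma gives $p_j\asymp k(r)^j$. By linearity, the functions $\sigma\mapsto k(r)^{-j}\E_\sigma|\sigma_j|^r$ are locally equicontinuous. A subsequential limit of their Ces\`aro means, normalized at $(1,1)$, is the required $\phi_r$.

The function $k$ is log-convex, and $\E(1+\xi_1\zeta_1)^r\leq k(r)\leq\E[(1+\xi_1)^r(1+\zeta_1)^r]$. This gives the claim on $k$, and shows that $s\to0$ as $m\uparrow1$. Dividing $\beta$ by $t>1$ multiplies all $\xi_j,\zeta_j$ by $t$, and hence multiplies $k(r)$ by a factor in $[1,t^{2r}]$. So $s$ is continuous and strictly increasing in $\beta$.

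Finally, $k(1)$ is the larger eigenvalue of the mean matrix of one step, which has determinant $1$ and trace $2+m$. For $\beta=2$ we have $m=1/2$ and $k(1)=2$, so $s=1$.
\end{proof}

{\noindent\bf The span of a finite component.}\\
Call $y$ a \emph{cut} of a set $V$ of points if $y\in V$ and no edge joins $\{z\in V:z\leq y\}$ to $\{z\in V:z>y\}$. For a point $v$, let $y^*$ be the first cut of $\{v\}\cup\{y\in\cP:y>v\}$. Put $B^+=x_{y^*}-x_v$ if $y^*$ exists and all vertices in $(v,y^*]$ are lighter than $v$, and put $B^+=\infty$ otherwise. Define $B^-$ by reflection. These variables are independent, and we write $B^\pm_w$ when $v$ has weight $w$.

\begin{lemma}\label{lemsides}
A vertex $v$ is the top of a finite component $C$ if and only if $B^+$ and $B^-$ are finite. In that case $\ell(C)=B^-+B^+$.
\end{lemma}

\begin{proof}
If $v$ is the top of $C$, Lemma~\ref{lemgeo}(iii) shows that $I=[x_v-B^-,x_v+B^+]$ is contained in the span. Conversely, let $B^\pm<\infty$. A vertex to the right of $I$ has no neighbor in $[x_v,x_v+B^+]$. It has none in $[x_v-B^-,x_v)$ either, as it would then be adjacent to $v$. By symmetry no edge leaves $I$. So the component of $v$ lies in $I$ and has top $v$.
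\end{proof}

To study $B^+$, identify $(x,w)$ with the vector $(1/w,\,x/(\beta w))$. Then $\cP$ becomes a Poisson process of \emph{constant} intensity $2\beta$ on the strip $(0,1]\times\R$, and
\[
[v,v']:=\det(v,v')=\frac{x_{v'}-x_v}{\beta w_vw_{v'}} .
\]
So $v<v'$ means $[v,v']>0$, and $v\sim v'$ means $|[v,v']|\leq1$. Any vector $y=(y_1,y_2)$ with $y_1>0$ is given the position $x_y=\beta y_2/y_1$.

A \emph{frame} is a pair $(v,u)$ with $[v,u]=1$, whose first coordinates $\sigma=(a,b)$ satisfy $0<a\leq1$ and $b\geq0$. Let $V(v,u)$ consist of $v$ and the points of $\cP$ in the open cone spanned by $v$ and $u$. Let $\cE(v,u)$ be the event that $V(v,u)$ has a first cut $y^*$, and that $[y,u]>1$ for all vertices $y\in(v,y^*]$. For $0\leq f\leq1$ put
\[
g_f(v,u)=\E[f(x_{y^*});\cE(v,u)] .
\]
By translation invariance, $g_1(v,u)$ is a function $g(\sigma)$. For the frame $v=(1/w,0)$, $u=(0,w)$ we have $[y,u]=w/w_y$, so that $\cE(v,u)=\{B_w^+<\infty\}$.

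For $\xi,\zeta>0$ define
\begin{equation}\label{step}
u'=u+\xi v,\qquad v'=v+\zeta u' .
\end{equation}
Then $[v',u']=1$ and $[v,v']=\zeta$, and the first coordinates $\sigma'$ of $(v',u')$ arise from $\sigma$ by one step of \eqref{chain}. For $|\sigma'|\leq1$, let $\chi$ be the conditional probability that the set formed by $v$, $v'$ and the vertices between them has no cut except $v'$, given that the triangle $0vv'$ contains no point of $\cP$. For $|\sigma'|>1$, put $\chi=0$.

\begin{lemma}\label{lemstep}
Let $|\sigma|\leq1$, and let $(\xi,\zeta)$ be distributed as $(\xi_1,\zeta_1)$. Then
\begin{equation}\label{onestep}
0\leq g_f(v,u)-m\,\E[\chi\,g_f(v',u')]\leq\P(|\sigma'|>1).
\end{equation}
Consequently $g(\sigma)\lesssim|\sigma|^s$, and $\P(B_w^+<\infty)\lesssim w^{-s}$.
\end{lemma}

\begin{proof}
Write $V=V(v,u)$ and $V'=V(v',u')$. Every vector $y$ in the cone with $[y,u]>1$ has the form $(1+\xi\zeta)v+\zeta u$ for unique $\xi,\zeta>0$. If $\cE(v,u)$ occurs and $y^*\neq v$, call the vertex of $(v,y^*]$ with the least $\xi$ the \emph{successor}. We claim that, almost surely, $\cE(v,u)$ occurs with successor $v'$ if and only if
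\begin{enumerate}
\item[(a)] the open triangles $0vv'$ and $0u'u$ contain no point of $\cP$;
\item[(b)] the set $\{y\in V:y\leq v'\}$ has no cut except $v'$;
\item[(c)] $\cE(v',u')$ occurs;
\end{enumerate}
and that $V$ and $V'$ then have the same first cut. The directions are ordered as $v<v'<u'<u$. The first triangle is the part of the cone of $v,v'$ where $[y,u']<1$. The second is the part of the cone of $u',u$ where $[v,y]<1$.

\smallskip\noindent{\bf Step 1} Suppose that (a) holds, and that $z\in V'$ satisfies
\begin{equation}\label{above}
[y,u']\geq1\quad\text{for all }y\in V\text{ with }y\leq z .
\end{equation}
We make two observations.

\emph{If $z$ is a cut of $V'$, it is a cut of $V$.} Let $y\leq z<y'$. If $y'>u'$, then $y'=pu'-qv$ with $p=[v,y']>1$ and $q\geq0$, so $[y,y']\geq p[y,u']>1$. If $y'\in V'$ and $y<v'$, then $y=pv'-qu'$ with $p=[y,u']\geq1$ and $q\geq0$, so $[y,y']\geq[v',y']>1$. In the remaining case both points are in $V'$.

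\emph{If $z$ is a cut of $V$, then any cut $z_0<v'$ of $\{y\in V:y\leq v'\}$ is a cut of $V$.} Only the pairs $y\leq z_0$ and $v'<y'\leq z$ need checking. Here $y'=pv'+qu'$ with $p=[y',u']\geq1$ and $q\geq0$, so $[y,y']\geq[y,v']>1$.

\smallskip\noindent{\bf Step 2} Suppose that $\cE(v,u)$ occurs with successor $v'$. The minimality of $\xi$ is \eqref{above} for $z=y^*$, with equality only at $v$ and $v'$. So $y^*<u'$, and the first triangle is empty. The second is empty because $v$ has no neighbor beyond $y^*$. As $y^*$ is the first cut of $V$, the two observations give (c) and (b).

Conversely, assume (a)--(c), and let $z$ be the first cut of $V'$. Then \eqref{above} holds, so $z$ is a cut of $V$. It is the first one, by (b) and the choice of $z$. For $y\in(v,z]$ we have $[y,u]=[y,u']+\xi[v,y]>1$. So $\cE(v,u)$ occurs, and $v'$ is the successor by \eqref{above}. This proves the claim.

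\smallskip\noindent{\bf Step 3} In the variables $(\xi,\zeta)$, the intensity of $v'$ is $2\beta\zeta\,d\xi\,d\zeta$. The triangles have areas $\zeta/2$ and $\xi/2$, and lie in the strip if $|\sigma'|\leq1$. The three cones between $v,v',u',u$ are disjoint. Since
\[
2\beta\zeta\,e^{-\beta\zeta}e^{-\beta\xi}=m\cdot\beta e^{-\beta\xi}\cdot\beta^2\zeta e^{-\beta\zeta},
\]
the Mecke formula shows that successors with $\xi\leq\xi_0:=(1-b)/a$ contribute exactly $m\E[\chi g_f(v',u')]$. If $y^*=v$, or if the successor has $\xi>\xi_0$, then the triangle with vertices $0,u,u+\xi_0v$ is empty. This has probability $e^{-\beta\xi_0}\leq\P(|\sigma'|>1)$, and \eqref{onestep} follows.

Let $\tau_0$ be the first $j$ with $|\sigma_j|>1$. Iterating \eqref{onestep}, and using that $m^j\phi_s(\sigma_j)$ is a nonnegative martingale, we get $g(\sigma)\leq\E_\sigma m^{\tau_0-1}\lesssim\E_\sigma[m^{\tau_0}\phi_s(\sigma_{\tau_0})]\leq\phi_s(\sigma)$.
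\end{proof}

Call $x\in\R$ a \emph{$D$-gap} if it is not the position of a vertex and no edge of $\Gamma$ joins $[x-D,x]$ to $[x,x+D]$. By Lemma~\ref{lemgeo}(iii), the points just outside the span of a finite component with $\ell(C)>D$ are $D$-gaps. Let $q(D)$ be the probability that $[0,D]$ contains a $D$-gap.

\begin{lemma}\label{lemgap}
{\rm(i)} For $D\geq2$, $q(D)\lesssim D^{-s/2}(\ln D)^{2+s}$.

{\rm(ii)} Let $v<v'$ be two points, $t=w_v\wedge w_{v'}$ and $\zeta=[v,v']$. The set formed by $v,v'$ and the vertices between them has a cut other than $v'$ with probability $O(\zeta^2t^{-s/2})$. If it has none, then $v$ and $v'$ are connected within this set.
\end{lemma}

\begin{proof}
(i) It suffices to treat $D$-gaps $x\in[0,D/4]$ for large $D$. Let $t^2=D/\ln^2D$. Except with probability $e^{-(\ln D)^2/4}$, there is a vertex of weight at least $t$ in $[-D/4,0]$. Let $z$ be the last such vertex before $x$, and put $\tilde z=(x_z,t)$. Then the following event $E_z$ occurs: the set formed by $\tilde z$ and the vertices in $(x_z,D]$ has a cut $y$ with $x_y\leq D/4$, and all vertices in $(\tilde z,y]$ are lighter than $t$.

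Fix $x_z$. By \eqref{far}, with probability at least $c$ and independently of $E_z$, no vertex beyond $D$ is adjacent to $[x_z,D/4]\times[1,t]$. If both events occur, then $\tilde z$ has $B^+<\infty$. Hence $\P(E_z)\lesssim t^{-s}$. Summing over $z$ by the Mecke formula gives the bound $O(Dt^{-2-s})$.

(ii) We may assume that $\zeta>1$, that $t$ is large and, by reflection, that $w_{v'}=t$. A cut other than $v'$ yields a point $x\in(x_v,x_{v'})$ crossed by no edge of the set. Put $D=t^2/\ln^2t$ and $D'=\zeta^2t^2\ln^2t$, and note that $x_{v'}-x_v\geq2D$.

By \eqref{reach}, except with probability $2e^{-c\ln^2t}$, both $v$ and $v'$ have a neighbor in the set at distance at least $D$. Then $x$ is a $D$-gap. Every vertex of the set with weight at least $\zeta t$ is adjacent to $v$. So, except with probability $e^{-\ln^2t}$, $x$ is within $D'$ of $x_{v'}$. The remaining probability is $O(q(D)D'/D)$, which is enough by (i). The last assertion holds because the rightmost vertex of the component of $v$ is a cut, by Lemma~\ref{lemgeo}(iii).
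\end{proof}

\begin{proposition}\label{proptail}
There is $\lambda\in(0,\infty)$ such that $\mu(\ell(C)>x)\sim\lambda x^{-\rho}$ as $x\to\infty$. Also $\mu(w(C)^2>x)\lesssim x^{-\rho}$.
\end{proposition}

\begin{proof}
The second claim follows from Lemmas~\ref{lemsides} and \ref{lemstep}. For the first, redefine $g(\sigma)=0$ for $|\sigma|>1$. If $|\sigma'|\leq1$, Lemma~\ref{lemgap}(ii) gives $e^{-\beta\zeta}(1-\chi)\lesssim\zeta^2|\sigma'|^{s/2}$. So in all cases
\[
1-\chi\leq(1-\chi)^{1/2}\lesssim(1+\zeta)e^{\beta\zeta/2}|\sigma'|^{s/4}.
\]
By \eqref{growth}, for each $r\geq0$,
\begin{equation}\label{chibound}
\E[(1-\chi)|\sigma'|^r]\lesssim|\sigma|^{r+s/4}.
\end{equation}
Together with Lemma~\ref{lemstep}, this shows that $\psi:=g-m\Pi g$ satisfies $|\psi(\sigma)|\lesssim|\sigma|^{5s/4}1_{\{|\sigma|\leq1\}}$. Since $m<1$,
\[
U:=g-\psi=\sum_{j\geq1}m^j\Pi^j\psi .
\]

\noindent{\bf Step 1} We show that for some constant $c_0$ and all $\sigma$ with $a>0$,
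\begin{equation}\label{glimit}
\lim_{w\to\infty}w^sg(\sigma/w)=c_0\phi_s(\sigma).
\end{equation}
Let $\tau=\min\{j\geq1:b_{j-1}<a_{j-1}<b_j\}$ and $\hat a=a_{\tau-1}$. The exponential law has no memory. So, given $\tau$ and the chain up to time $\tau-1$, the sequence $\sigma_\tau,\sigma_{\tau+1},\dots$ is distributed as $\sigma_1,\sigma_2,\dots$ started from $(\hat a,\hat a)$. Therefore
\begin{equation}\label{regen}
U(\sigma)=\E_\sigma\sum_{1\leq j<\tau}m^j\psi(\sigma_j)+\E_\sigma[m^{\tau-1}U(\hat a,\hat a)] .
\end{equation}

Let $\tilde\P_\sigma$ have density $m^j\phi_s(\sigma_j)/\phi_s(\sigma)$ on the first $j$ steps. By \eqref{growth}, the conditional density of each step lies between $c$ and $c^{-1}(1+\xi_j)^s(1+\zeta_j)^s$. If $\zeta_j>1$ and $\xi_{j+1}>1$, then $\tau\leq j+1$. So $\tau$ has a geometric tail under $\tilde\P_\sigma$. Also $\tilde\E_\sigma|\sigma_j|$ grows at most exponentially, and H\"older's inequality gives $\tilde\E_\sigma[\tau|\sigma_\tau|^\eps]<\infty$ for some $\eps\in(0,s/4)$. The regeneration property further gives, for $f\geq0$,
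\[
\E_\sigma[m^{\tau-1}\hat a^sf(\hat a)]=\E_\sigma[m^\tau\phi_s(\sigma_\tau)f(\hat a)]=\phi_s(\sigma)\tilde\E_\sigma f(\hat a).
\]

The function $U_*(t)=e^{st}U(e^{-t},e^{-t})$ is bounded and vanishes for $t<0$. Applying \eqref{regen} at $e^{-t}\sigma$, we get for fixed $\sigma$ and $t\geq0$
\begin{equation}\label{renew}
e^{st}U(e^{-t}\sigma)=\phi_s(\sigma)\,\tilde\E_\sigma U_*(t-\ln\hat a)+O(e^{-\eps t}).
\end{equation}
For $\sigma=(1,1)$ this is a renewal equation for $U_*$. Its step $\ln\hat a$ is positive and absolutely continuous, and has finite mean. For such a step, the locally bounded solution of a renewal equation converges whenever the inhomogeneous term is measurable and is dominated by a bounded integrable function that vanishes at infinity \cite[Corollary VI.1.3]{Asm}. So $U_*(t)\to c_0$, and \eqref{renew} yields \eqref{glimit}.

\smallskip\noindent{\bf Step 2} We show that $c_0>0$. Put $Qf(\sigma)=m\E[\chi f(\sigma')]$ and $\Phi=(\phi_s+\phi_{9s/8})1_{\{|\sigma|\leq1/4\}}$. Since $mk(9s/8)>1$, \eqref{chibound} and \eqref{growth} give
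\[
Q\Phi(\sigma)\geq\Phi(\sigma)+c|\sigma|^{9s/8}-O(|\sigma|^{5s/4})\geq\Phi(\sigma)\qquad\text{for }|\sigma|\leq\eps_0,
\]
if $\eps_0$ is small. Suppose instead that $\eps_0<|\sigma|\leq1/4$. On $\{\xi,\zeta\in[1/2,1]\}$ we have $|\sigma'|\leq1$ and $v\sim v'$, so $\chi=1$. Moreover, $v'$ has weight at most $4/\eps_0$, so it has no neighbor in $\cP$ with probability at least $c$. Hence $g\geq c'\Phi$ on this range, for some $c'>0$.

As $g\geq Qg$, the bounded function $f=(c'\Phi-g)^+$ satisfies $f\leq Qf\leq m\sup f$ on $\{|\sigma|\leq1\}$. So $f=0$, and $c_0\geq c'$.

\smallskip\noindent{\bf Step 3} Iterate \eqref{step} with $(\xi_j,\zeta_j)$, starting from $v_0=(1,0)$ and $u_0=(0,1)$. Let $X_j$ and $X_j'$ be the positions of $v_j$ and $u_j$. Then $X_j$ increases, $X_j'$ decreases, and
\[
X_j=\sum_{i\leq j}\frac{\beta\zeta_i}{a_{i-1}a_i}\leq\beta\sum_{i\leq j}\zeta_i,\qquad
X_j'-X_j=\frac{\beta}{a_jb_j}\leq\frac{\beta}{\xi_1+\dots+\xi_j}.
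\]
So they have a common limit $X>0$ under $\tilde\P_{(1,0)}$. The chain of frames started from $((1/w,0),(0,w))$ has first coordinates $\sigma_j/w$, and its positions are multiplied by $w^2$. Applying \eqref{onestep} $j$ times, we get
\begin{align*}
\E[m^j\chi_1\cdots\chi_j\,g(\sigma_j/w);X_j>y]&\leq\P(yw^2<B_w^+<\infty)\\
&\leq\E[m^jg(\sigma_j/w);X_j'>y]+j\P(|\sigma_j|>w).
\end{align*}
Here each $\chi_i$ tends to $1$ as $w\to\infty$. Use \eqref{glimit} and dominated convergence, and then let $j\to\infty$. We find that the finite measures $w^s\P(B_w^+/w^2\in\cdot\,,B_w^+<\infty)$ converge weakly to $c_1\tilde\P_{(1,0)}(X\in\cdot)$, where $c_1=c_0\phi_s(1,0)>0$.

For every $r>0$ we also have
\[
\P(yw^2<B_w^+<\infty)\lesssim w^{-s}(1\wedge y^{-r}),\qquad w\geq1,\ y>0 .
\]
For $y\leq w$ this follows from the upper bound above with $j>2r$, since then $\E[|\sigma_j|^s(X_j')^r]<\infty$. For $y>w$, note that $[0,yw^2]$ contains no vertex heavier than $w$ with probability $e^{-y}$.

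Lemma~\ref{lemsides}, the substitution $w=z\sqrt x$ and dominated convergence now give
\[
x^\rho\mu(\ell>x)=x^\rho\int_1^\infty\P(x<B_w^-+B_w^+<\infty)\,\frac{2\,dw}{w^3}\longrightarrow
\lambda:=\frac{c_1^2}{\rho}\,\tilde\E(X^-+X^+)^\rho\in(0,\infty),
\]
where $X^\pm$ are independent copies of $X$.
\end{proof}

{\noindent\bf The size of a finite component.}\\
The \emph{scale} of $C$ is $h(C)=\ell(C)\vee w(C)^2$. For $L\in\{2,4,8,\dots\}$, say that $C$ has \emph{class} $L$ if $L/2\leq h(C)<L$, and let $\mu_L$ be the restriction of $\mu$ to this class. An interval of length $y$ contains more than $2y$ vertices with probability at most $e^{-cy}$. So we may bound the size of a component of class $L$ by $4L$, and $N(I)$ by $2|I|$ when $|I|\geq L$, up to errors in moments that are exponentially small. We omit these errors. By Proposition~\ref{proptail},
\begin{equation}\label{moments}
\mu_L[|C|^p]\lesssim L^{p-\rho},\qquad p\geq0 .
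\end{equation}

Let $F(I)$ be the total size of the finite components of $\Gamma$ with top in $I$, and let $F_L(I)$ be the part due to class $L$. Put $F_n=F([0,n))$ and
\[
\theta:=1-\mu[|C|],\qquad\text{so that}\quad\E F_n=(1-\theta)n .
\]
Lemma~\ref{lemtransfer} will show that this $\theta$ is the constant of the introduction. By stationarity, $\theta$ is the intensity of vertices in infinite components. The interval $[0,y]$ contains a vertex with $w^2\geq y$ with probability $1-e^{-1}$. By \eqref{moments}, it meets a finite component of scale at least $y$ with probability $O(y^{-s})$. Hence $\theta>0$.

Fix $L$, and let $W_i=[(i-2)L,(i+3)L)$. A \emph{candidate} at $i$ is a component of $\Gamma[W_i]$ of class $L$ with top in $[iL,(i+1)L)$. Call $X_i$ \emph{admissible at $i$} if
\[
X_i=\sum_{\text{candidates }C}f(C)\,1_{\{\cP\cap\cN_C=\emptyset\}},
\]
where $0\leq f(C)\leq|C|$, and $\cN_C$ is a set, determined by $C$, of points that are adjacent to $C$ and have positions outside $W_i$. For instance, $F_L(I\cap[iL,(i+1)L))$ is admissible.

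\begin{lemma}\label{lemvar}
Admissible variables satisfy $\E X_i^2\lesssim L^{2-s}$, and $|\Cov(X_i,X_j)|\lesssim L^{2-3s/2}/|i-j|$ for $|i-j|\geq10$. In particular, for $|I|\geq L$,
\begin{equation}\label{varL}
\Var F_L(I)\lesssim|I|\big(L^{1-s}+L^{1-3s/2}\ln|I|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_i$ be the total size of the candidates at $i$. By \eqref{far}, given $\Gamma[W_i]$, each candidate is a component of $\Gamma$ with probability at least $e^{-2\beta^2}$. So $\E U_i\lesssim L^{1-s}$ by \eqref{moments}. As $U_i\leq N(W_i)$, also $\E U_i^2\lesssim L^{2-s}$.

Condition on $\Gamma[W_i]$ and $\Gamma[W_j]$, and let $C,C'$ be candidates at $i,j$. Suppose that neither window contains a vertex of weight above $c|i-j|\sqrt L$. Then neither candidate has a neighbor in the other window. So the conditional probability that $\cP$ misses $\cN_C\cup\cN_{C'}$ is $e^{-\Lambda(\cN)}$, where $\cN$ is the part of this union outside both windows. By \eqref{far},
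\[
\Lambda(\cN)=\Lambda(\cN_C)+\Lambda(\cN_{C'})+O(1/|i-j|).
\]
The corresponding factor in $\E X_i\,\E X_j$ is $e^{-\Lambda(\cN_C)-\Lambda(\cN_{C'})}$. Each window violates the weight condition with probability $O(|i-j|^{-2})$, and the windows are independent. The Cauchy--Schwarz inequality now gives $|\Cov(X_i,X_j)|\lesssim\|U_i\|_1\|U_i\|_2/|i-j|$.
\end{proof}

Given $\eta>0$, call a component $C$ of class $L$ \emph{typical} if
\begin{enumerate}
\item[(T1)] $\big||C|-\theta\ell(C)\big|\leq L^{1-\eta}$;
\item[(T2)] no other component $C'$ has $L^{1-\eta}\leq h(C')<L$ and $|x(C')-x(C)|\leq L^{1+\eta}$.
\end{enumerate}

\begin{lemma}\label{lemtyp}
There is $\eta\in(0,s\wedge\frac12)$ such that $\mu_L(C\text{ is not typical})\lesssim L^{-\rho-\eta}$. Consequently
\begin{equation}\label{sizetail}
\mu(|C|>x)\sim\lambda\theta^\rho x^{-\rho}\qquad\text{as }x\to\infty .
\end{equation}
\end{lemma}

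\begin{proof}
Let $L$ be large, let $\delta=(s\wedge1)/20$, and let $\eps>0$ be small in terms of $s$ and $\delta$. Put $D=L^{1-\eps}$ and $D_1=D^{1-2\delta}$, and let $D_2\asymp D^{1-\delta}$ be a power of two. Cover $\mathcal I=[-L^{1+\eps},L^{1+\eps}]$ by consecutive \emph{cells} of length $D$.

\smallskip\noindent{\bf Step 1} By \eqref{reach} and Poisson tail bounds, the following hold outside an event whose probability is smaller than any power of $1/L$.
\begin{itemize}
\item Every subinterval of $\mathcal I$ of length $y\geq\sqrt L$ contains a vertex with $w^2\geq y/\ln^2L$.
\item Every vertex in $\mathcal I$ with $w^2\geq L^{1/3}$ has neighbors on both sides at distance at least $w^2/\ln^2L$.
\item Each cell has at most $2D$ vertices, and $[0,L]$ has at most $\ln^3L$ vertices with $w^2\geq L/(2\ln^2L)$.
\end{itemize}
By Lemma~\ref{lemgeo}(iii), at most $\ln^3L$ components of class $L$ then have their top in $[0,L]$. Moreover,
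\begin{equation}\label{wide}
\text{a component in $\mathcal I$ of scale $h\geq\sqrt L$ extends at least $h/\ln^4L$ on each side of its top.}
\end{equation}

\noindent{\bf Step 2} For a cell $J$, let $J^+$ be its union with the two neighboring cells. Let $F^*(J)$ be the total size of the components of $\Gamma[J^+]$ with top in $J$ and scale below $D_2$. Call $J$ \emph{bad} if it contains a $D_1$-gap or if $|N(J)-F^*(J)-\theta D|>D^{1-\delta}$. This depends only on $\Gamma[J^+]$.

By \eqref{far}, $F^*(J)=\sum_{L'\leq D_2}F_{L'}(J)$ except with probability $O(D^{-\delta})$. By \eqref{moments} and \eqref{varL}, this sum has mean $(1-\theta)D+O(DD_2^{-s})$ and variance $O(D^{2-20\delta}\ln^3D)$. Chebyshev's inequality and Lemma~\ref{lemgap}(i) show that $J$ is bad with probability $O(D^{-\delta})$.

Consider the event that there are three cells with disjoint sets $J^+$, of which two contain $D$-gaps and the third is bad. By independence, its probability is at most a constant times
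\[
L^{6\eps}q(D)^2D^{-\delta}\lesssim L^{-s-\delta/2}.
\]

\noindent{\bf Step 3} Exclude this event and the exceptional event of Step 1. It suffices to show that every component $C$ of class $L$ with top in $[0,L]$ is now typical, with $\eta=\eps/2$.

By \eqref{wide}, the two ends of the span of $C$ are much more than $D$ apart, and their cells contain $D$-gaps. So every bad cell lies within $4D$ of an end of $C$. Let $C'\neq C$ be a component in $\mathcal I$ with $h(C')\geq D_2$. By \eqref{wide}, $\ell(C')>D_1$, so both its ends lie in bad cells. They cannot lie near different ends of $C$. For then, by \eqref{wide}, each of the two spans would contain the top of the other component, contrary to Lemma~\ref{lemgeo}(iii). Hence $C'$ lies within $4D$ of one end of $C$, and $h(C')\leq4D\ln^4L$. This proves (T2).

Let $J$ be a cell inside the span of $C$ at distance more than $5D$ from both ends. It is not bad. A vertex outside $J^+$ that is adjacent to a component counted by $F^*(J)$ has weight at least $cD/\sqrt{D_2}>\sqrt L$. By Lemma~\ref{lemgeo}(iii) there is no such vertex. So $F^*(J)$ is exactly the total size of the components other than $C$ with top in $J$. Every vertex in the span belongs to a component within the span. Summing $N(J)-F^*(J)$ over these cells, we get
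\[
|C|=\theta\ell(C)+O(D+LD^{-\delta}),
\]
which proves (T1).

Finally, in \eqref{sizetail} the classes $L\leq x/8$ are negligible, and the classes $L>Ax$ contribute $O((Ax)^{-\rho})$. In between, the atypical components are negligible and the typical ones have $|C|=\theta\ell(C)+o(x)$. Apply Proposition~\ref{proptail} and let $A\to\infty$.
\end{proof}

{\noindent\bf Independent blocks.}\\
Partition $\R$ into \emph{blocks} $J=[iH,(i+1)H)$, where $H/L$ is large. A \emph{local component} of class $L$ is a component of some $\Gamma[J]$, of class $L$, whose top is at distance at least $\sqrt{HL}$ from the ends of $J$. Call a set of vertices \emph{discrepant} if it is a local component or a component of $\Gamma$, but not both. By \eqref{far}, given $\Gamma[J]$, a local component is discrepant with probability $O(\sqrt{L/H})$. A component of $\Gamma$ is discrepant only if its top is within $\sqrt{HL}$ of the end of a block. Thus, for $p\geq0$,
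\begin{equation}\label{discrep}
\E\sum_{\substack{C\text{ discrepant, of class }L\\ x(C)\in J}}|C|^p\lesssim\sqrt{L/H}\;H\,L^{p-\rho}.
\end{equation}

Recall that $A_n=\theta(\lambda n)^{1/\rho}$. Let $\delta>0$ be small in terms of $\eta$ and $\rho$, and put $L_\pm=A_nn^{\pm\delta}$. Call a component \emph{relevant} if its class is in $(L_-,L_+]$ and its top is in $[0,n)$. Choose $H\asymp A_n^{1+\eta/2}$ with $n/H$ an integer, and note that $n/H\to\infty$. Let $M_i$ be the largest size of a relevant local component in the $i$th block of $[0,n)$, or $0$ if there is none. The $M_i$ are i.i.d.

\begin{proposition}\label{propblock}
Whp, the sizes of the relevant components of $\Gamma$ are the nonzero $M_i$. Moreover,
\[
\E\Big|\sum_{L_-<L\leq L_+}F_L([0,n))-\sum_iM_i\Big|=o(A_n).
\]
Finally, $(n/H)\P(M_1>xA_n)$ is $O(x^{-\rho})$ uniformly in $x>0$, and converges to $x^{-\rho}$.
\end{proposition}

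\begin{proof}
By \eqref{discrep} and Lemma~\ref{lemtyp}, the expected numbers of discrepant and of atypical relevant components are at most $n^{O(\delta)}A_n^{-\eta/4}$ and $n^{O(\delta)}A_n^{-\eta}$ respectively. Both tend to $0$. If two relevant components of $\Gamma$ have their tops in one block, then the one of larger scale violates (T2). This proves the first claim, and shows that
\[
(n/H)\P(M_1>xA_n)=n\sum_{L_-<L\leq L_+}\mu_L(|C|>xA_n)+o(1).
\]
The other classes would add $o(1)$, so the limit is $x^{-\rho}$ by \eqref{sizetail}. The uniform bound also follows from \eqref{sizetail}, because a local component is a component of $\Gamma$ with conditional probability at least $1/2$.

In the expectation, the blocks with an atypical component contribute at most $Hn^{O(\delta)}A_n^{-\eta}=o(A_n)$. The other blocks contribute at most the expected total size of the discrepant components, which is $o(A_n)$ by \eqref{discrep}.
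\end{proof}

{\noindent\bf Return to the disc.}\\
Fix a small $\eps>0$. Call a vertex \emph{heavy} if $w^2\geq n^{1-2\eps}$, and a component \emph{light} if it has no heavy vertex.

\begin{lemma}\label{lemtransfer}
Fix $t\in(0,1/4)$. Whp, $\cC_1$ is the only component of $G_n$ that is not light, and the light components of $G_n$ with top in $[tn,(1-t)n)$ are exactly the finite components of $\Gamma$ with top there. Also $|\cC_1|/n\to\theta$ in probability.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the graph on the vertices of $G_n$ with the rule $|x-x'|_n\leq\beta ww'$. The following hold whp.
\begin{enumerate}
\item[(a)] All weights in $[0,n)$ are at most $n^{1/2+\eps/4}$. Each arc of length $n^{1-\eps}$ contains a heavy vertex, and has at most $2n^{1-\eps}$ vertices.
\item[(b)] $G_n$ and $\Gamma_n$ agree on all pairs with $ww'\leq y:=n^{1-\eps/2}$. Indeed, by Lemma~\ref{lemdisc} the expected number of exceptions is $O(y\ln y/n)$.
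\item[(c)] Any two heavy vertices $v<v'$ in $[0,n)$ are connected in $\Gamma[x_v,x_{v'}]$. Indeed, by Lemma~\ref{lemgap}(ii) the expected number of exceptions is $O(n^{8\eps-s(1-2\eps)/4})$.
\item[(d)] No finite component of $\Gamma$ has a heavy top in $[0,n)$, by Proposition~\ref{proptail}.
\item[(e)] No vertex outside $[0,n)$ is adjacent to a non-heavy vertex in $[tn/2,n-tn/2]$, by \eqref{far}.
\end{enumerate}
By (a), (b) and Lemma~\ref{lemdisc}, $G_n$ and $\Gamma_n$ agree on pairs that contain a non-heavy vertex, and on pairs at distance at most $n^{1-\eps}$. Applying (c) to consecutive heavy vertices, we see that all heavy vertices lie in one component $\cC$ of $G_n$.

The light components of $G_n$ are those of $\Gamma_n$. In $\Gamma_n$, edges at non-heavy vertices have length $o(n)$. By Lemma~\ref{lemgeo}(i), a light component of $\Gamma_n$ or of $\Gamma$ lies between two consecutive heavy vertices. With (d) and (e), this identifies the light components with top in $[tn,(1-t)n)$.

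By the ergodic theorem their total size is $(1-\theta)(1-2t)n+o_\P(n)$. Since $t$ is arbitrary, $|\cC|/n\to\theta>0$. Light components have at most $2n^{1-\eps}$ vertices, so $\cC=\cC_1$ whp.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}}: Consider the finite components of $\Gamma$ with top in $[0,n)$. Whp none has class above $L_+$, and those of class at most $L_-$ have size $o(A_n)$. By Proposition~\ref{propblock}, their largest size is at most $xA_n$ with probability tending to $\exp(-x^{-\rho})$.

By Lemma~\ref{lemtransfer}, it remains to consider tops within $tn$ of $\{0,n\}$. In $\Gamma$, such a component is larger than $xA_n$ with probability $O(t)$, by \eqref{sizetail}. The same bound holds up to $o(1)$ for the light components of $G_n$, since by rotation invariance this arc may be moved to the middle of $[0,n)$. Let $t\downarrow0$. \qed

\section{Proof of Theorem \ref{thm3}}\label{S:thm3}

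The next lemma reduces both remaining theorems to the line model.

\begin{lemma}\label{lemreduce}
Let $d_n$ be regularly varying with $d_n/\sqrt n\to\infty$. Suppose that
\[
\Big(\frac{F_n-\E F_n}{d_n},\frac{N_n-n}{\sqrt n}\Big)\tolaw(Z,G'),
\]
where $Z$ has a continuous law and is independent of $G'$. Then $(|\cC_1|-\theta n)/d_n\tolaw-Z$ in both models.
\end{lemma}

\begin{proof}
Let $\tilde F(I)$ be the total size of the light components of $G_n$ with top in $I$. By Lemma~\ref{lemtransfer}, whp
\[
|\cC_1|-(N_n-F_n)=F(I_t)-\tilde F(I_t),\qquad I_t=[0,tn)\cup[(1-t)n,n).
\]
The variable $F(I_t)$ is the sum of two copies of $F_{tn}$. By rotation invariance and Lemma~\ref{lemtransfer}, $\tilde F(I_t)$ has the law of $F_{2tn}$ up to $o(1)$ in total variation. So the right side divided by $d_{tn}$ is asymptotically tight, uniformly in $t$. Letting $t\downarrow0$, we get $|\cC_1|=N_n-F_n+o_\P(d_n)$. This proves the Poisson case, jointly with $(N_n-n)/\sqrt n$.

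Adding a vertex cannot decrease $|\cC_1|$. Hence the distribution function of $|\cC_1|$ in the binomial model lies between its conditional distribution functions in the Poisson model given $N_n\geq n$ and given $N_n\leq n$. After rescaling, both have the required limit, by the independence of $Z$ and $G'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}}: Here $0<s<1$ and $n\asymp A_n^{1+s}$. By \eqref{varL}, the part of $F_n$ due to the classes $L\leq L_-$ has variance $O(nL_-^{1-s}\ln n)=o(A_n^2)$. By \eqref{moments}, the part due to $L>L_+$ has mean $O(nL_+^{-s})=o(A_n)$. So Proposition~\ref{propblock} gives
\[
F_n-\E F_n=\sum_i(M_i-\E M_i)+o_\P(A_n).
\]
Put $M=M_1/A_n$. By Proposition~\ref{propblock} and dominated convergence,
\[
\frac nH\,\E[e^{iuM}-1-iuM]=\int_0^\infty iu(e^{iux}-1)\,\frac nH\,\P(M>x)\,dx\longrightarrow\ln\E e^{iuZ_\rho}.
\]
The same tail bound gives $(n/H)(\E M)^2\lesssim(n/H)^{1-2/\rho}\to0$. Hence $(F_n-\E F_n)/A_n\tolaw Z_\rho$.

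The pairs formed by $M_i$ and the number of vertices in the $i$th block are i.i.d. So every subsequential joint limit with $(N_n-n)/\sqrt n$ is infinitely divisible. Its second coordinate is Gaussian and its first has no Gaussian part, so the two are independent. Lemma~\ref{lemreduce} completes the proof. \qed

\section{Proof of Theorem \ref{thm4}}\label{S:thm4}

Now $s\geq1$. Write $\overline X=X-\E X$ and $F_{L,n}=F_L([0,n))$, and define
\begin{equation}\label{kappa}
\kappa:=2\beta\,\mu[\,|C|\,w(C)\,].
\end{equation}
By \eqref{moments}, $\kappa_0\leq\kappa\lesssim\sum_LL^{1/2-s}<\infty$. Let $\omega\asymp\ln^8n$ be a power of two, and put $L_0=\omega^{20/\eta}$, with $\eta$ from Lemma~\ref{lemtyp}. Let $\mathcal L$ be the set of classes in $(L_0,\sqrt n/\omega^2]$ if $s=1$, and let $\mathcal L=\emptyset$ if $s>1$.

\begin{proposition}\label{propsmall}
$\overline{F_n}=-\kappa\overline{T_n'}+\sum_{L\in\mathcal L}\overline{F_{L,n}}+o_\P(\sqrt{n\ln n})$.
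\end{proposition}

\begin{proof}
Fix a power of two $r$, and let $K(C)=|C|1_{\{h(C)<r\}}$. By Proposition~\ref{prophub}, the classes $L\leq r$ contribute $-\kappa_K\overline{T_n'}+O_\P(\sqrt n)$, and $\kappa_K\to\kappa$ as $r\to\infty$. The classes $L>\sqrt n$ have total mean $O(\sqrt n)$.

Apply \eqref{varL} to the classes $L\in(r,\sqrt n]$ that are not in $\mathcal L$. If $s>1$, their standard deviations add up to $O(r^{(1-s)/2}\sqrt{n\ln n})$. If $s=1$, there are $O(\ln\ln n)$ such classes, and the sum is $O(\sqrt n\ln\ln n+r^{-1/4}\sqrt{n\ln n})$. The constants in these two bounds do not depend on $r$. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

It remains to treat the classes in $\mathcal L$ when $s=1$. Let $H_*=\omega\max\mathcal L\leq\sqrt n/\omega$. Shortening $[0,n)$ by less than $H_*$ changes $F_n$, $T_n'$ and $N_n$ by $O(\sqrt n)$ in mean, so we may assume that $H_*$ divides $n$. For $L\in\mathcal L$ use blocks of length $\omega L$. Let $Y_L(I)$ be the total size of the local components of class $L$ with top in $I$, and put $Y=\sum_{L\in\mathcal L}Y_L([0,n))$.

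\begin{proposition}\label{propcrit}
Let $s=1$. Then $\Var(Y-\sum_{L\in\mathcal L}F_{L,n})=O(n)$, and
\[
\Var Y\sim\lambda\theta^2n\ln n,\qquad\Cov(Y,T_n')=O(n),\qquad\Cov(Y,N_n)=O(n).
\]
\end{proposition}

\begin{proof}
{\bf Step 1} Let $L\in\mathcal L$, and let $I\subset[0,n)$ be an interval made of blocks of length $\omega L$. Then $F_L(I)-Y_L(I)=\sum_i(X_i-X_i')$, where $X_i$ and $X_i'$ are admissible at $i$. Since $|X_i-X_i'|\leq N(W_i)$, \eqref{discrep} with $p=1$ gives $\sum_i\E(X_i-X_i')^2\lesssim|I|\omega^{-1/2}$. By Lemma~\ref{lemvar}, the covariances with $|i-j|\geq10$ add up to $O(|I|L^{-1/2}\ln n)$. Hence
\begin{equation}\label{FY}
\Var(F_L(I)-Y_L(I))\lesssim|I|/\ln^4n,\qquad\Var F_L(I)\lesssim|I| .
\end{equation}
As there are $O(\ln n)$ classes, the first claim follows.

\smallskip\noindent{\bf Step 2} Let $L'\leq L$ be in $\mathcal L$, and let $J$ be a block of length $H=\omega L$. We show that
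\begin{equation}\label{covJ}
\Cov(Y_L(J),Y_{L'}(J))=1_{\{L=L'\}}H\mu_L[|C|^2]+O(H/\ln^2n).
\end{equation}
Suppose first that $L'\geq2L^{1-\eta}$. By \eqref{FY} we may replace $Y_L,Y_{L'}$ by $F_L,F_{L'}$. The product of the means is $O(H\omega/L')$. In $\E[F_L(J)F_{L'}(J)]$, the diagonal gives the main term. In a pair of distinct components, the one of class $L$ violates (T2). By Lemma~\ref{lemtyp}, these pairs contribute $O(HL^{-2-\eta}\cdot L\cdot H)=O(H\omega L^{-\eta})$.

Now let $L'<2L^{1-\eta}$. Put $p'=4/\eta$ and $1/p+1/p'=1$. From $Y_L(J)\leq N(J)$ and $\E Y_L(J)\lesssim\omega$ we get $\|Y_L(J)\|_p\lesssim\omega H^{1/p'}$. By H\"older's inequality, for any random variable $Z$,
\begin{equation}\label{holder}
\|\overline Z\|_{p'}\lesssim HL^{-\eta/2}\quad\Longrightarrow\quad|\Cov(Y_L(J),Z)|\lesssim H\omega^2L^{-\eta/4}\lesssim H/\ln^2n .
\end{equation}
The variable $Z=Y_{L'}(J)$ is a sum of $L/L'$ independent terms, each bounded by a Poisson variable of mean $\omega L'$. The Marcinkiewicz--Zygmund inequality gives $\|\overline Z\|_{p'}\lesssim\omega\sqrt{LL'}$. So \eqref{holder} applies, and \eqref{covJ} is proved.

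Different blocks $J$ are independent, so summing \eqref{covJ} gives
\[
\Var Y=n\sum_{L\in\mathcal L}\mu_L[|C|^2]+O(n).
\]
Since $\rho=2$, \eqref{moments} and \eqref{sizetail} yield
\[
\mu[|C|^2;h(C)<x]=\mu[|C|^2;|C|\leq x]+O(1)\sim2\lambda\theta^2\ln x .
\]
Therefore $\Var Y\sim\lambda\theta^2n\ln n$.

\smallskip\noindent{\bf Step 3} Let $f(w)$ be $1$ or $w1_{\{w\leq\sqrt n\}}$. Split $\sum_{v:\,x_v\in J}f(w_v)$ as $Z+Z'$, according as $w_v\leq L^{3/4}$ or not. Rosenthal's inequality gives
\[
\|\overline Z\|_{p'}\lesssim(H\ln L)^{1/2}+\big(HL^{3(p'-2)/4}\big)^{1/p'}\lesssim HL^{-1/4},
\]
so \eqref{holder} applies to $Z$. Next, $\E Y_L(J)\,\E Z'\lesssim\omega HL^{-3/4}$.

Suppose that $Y_L(J)Z'\neq0$. Then a local component of class $L$ is not adjacent to a vertex of $J$ of weight above $L^{3/4}$. Its top therefore has weight at most $\omega L^{1/4}$, and so its span has length at least $L/2$. By Lemma~\ref{lemgeo}(iii), this span contains no vertex heavier than $\omega L^{1/4}$. Such an interval exists in $J$ with probability $O(\omega e^{-c\sqrt L/\omega^2})$, which is smaller than any power of $1/n$. Thus $\E[Y_L(J)Z']=O(1)$ by H\"older's inequality. Summing over blocks and classes proves both covariance bounds.
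\end{proof}

\noindent{\bf Proof of Theorem \ref{thm4}}: For $\nu>2\pi$ we have $s>1$, and the result follows from Proposition~\ref{propsmall}, \eqref{Tclt} and Lemma~\ref{lemreduce}.

For $\nu=2\pi$, Propositions~\ref{propsmall} and \ref{propcrit} give $\overline{F_n}=\overline Y-\kappa\overline{T_n'}+o_\P(\sqrt{n\ln n})$. The vector
\[
\Big(\frac{\overline Y}{\sqrt{n\ln n}},\frac{\overline{T_n'}}{\sqrt{n\ln n}},\frac{\overline{N_n}}{\sqrt n}\Big)
\]
is a sum of i.i.d.\ vectors indexed by the blocks $J$ of length $H_*$. Its covariance matrix tends to $\operatorname{diag}(\lambda\theta^2,1,1)$. We check Lindeberg's condition in each coordinate.

The contribution of $J$ to $Y$ is at most $N(J)\ln n$. Outside an exponentially unlikely event, this is at most $2H_*\ln n=o(\sqrt n)$. This settles the first and third coordinates. For the second, the centered fourth moments of the contributions to $T_n'$ add up to $O(nH_*\ln^2n+n^2)=o(n^2\ln^2n)$.

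By the Lindeberg--Feller theorem, $\overline{F_n}/\sqrt{n\ln n}$ is asymptotically normal with variance $\kappa^2+\lambda\theta^2$, and asymptotically independent of $\overline{N_n}/\sqrt n$. Lemma~\ref{lemreduce} completes the proof. \qed

\end{document}
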